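\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsubsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\kb}{\overline k}
\newcommand{\ab}{\overline\alpha}
\newcommand{\Vv}{V^{\mathrm{var}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title[Brauer groups of forms: $p$-torsion and optimal bounds]{Brauer groups of forms in positive characteristic: $p$-torsion and optimal bounds}
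\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety, satisfying the Tate conjecture for divisors, over a finitely generated field $k$ of characteristic $p>0$. Ambrosi proved that the prime-to-$p$ part of the Galois invariant Brauer group is bounded on the forms of $X$ over extensions $k'/k$ of bounded degree. We treat the remaining prime: the $p$-primary part is killed by $N[k':k]$, where $N$ depends only on $X$. We then determine the optimal exponents in the bounds for the order. At $p$, we find all admissible pairs of exponents for the separable degree and the inseparability of $k'/k$, in terms of the slope filtration of a $p$-divisible group. Away from $p$, the bound is a power of the size of the field of constants times a power of the geometric degree, and it is uniform among varieties with bounded cohomology and bounded ramification.
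\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $k$ is a finitely generated field of characteristic $p>0$, with separable and algebraic closures $k^s\subseteq\kb$, and $\ell$ is a prime different from $p$. Finite extensions $k'$ of $k$ are taken inside $\kb$ and may be inseparable. We put $\pi_1(k'):=\mathrm{Aut}(\kb/k')$.

\subsection{Brauer groups}
\subsubsection{Finiteness of Brauer groups}
For a smooth proper $k$-variety $X$, let $T_\ell(X)$ be the $\ell$-adic Tate module of $\Br(X_{\kb})$. The space $V_\ell(X):=T_\ell(X)\otimes\Q_\ell$ is the quotient of $H^2(X_{\kb},\Q_\ell(1))$ by the divisor classes; call $r$ its dimension. We say that $X$ \emph{satisfies} (T) if the Tate conjecture for divisors holds for $X$ over all finite extensions of $k$. Equivalently, no open subgroup of $\pi_1(k)$ fixes a nonzero vector of $V_\ell(X)$. This does not depend on $\ell$; see \cite[\S1.1.1]{Amb}.

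\begin{fact}\label{finiteness}
Assume that $X$ satisfies \textup{(T)}.
\begin{enumerate}
\item \cite{CHT2}: The prime-to-$p$ torsion group $\Br(X_{\kb})[p']^{\pi_1(k)}$ is finite.
\item \cite[Theorem 1.1]{LQ}: If $X$ is projective and geometrically integral, then $\Br(X_{k^s})[p^\infty]^{\pi_1(k)}$ has finite exponent.
\end{enumerate}
\end{fact}

Part (2) was first proved for abelian varieties by D'Addezio \cite{DA2}; see \cite{Sko} for products and \cite{LS} for K3 surfaces. D'Addezio also showed that the group in (2) can be infinite, and that its exponent can be infinite if $k^s$ is replaced by $\kb$ \cite[Corollaries 5.4 and 6.7]{DA2}.

\subsubsection{Uniform boundedness in forms}
By a \emph{form} $Y/k'$ of $X$ we mean a finite extension $k'/k$ together with a $k'$-variety $Y$ such that $Y_{\kb}\simeq X_{\kb}$. Its \emph{degree} is $[k':k]$. Set
$$b'(Y):=|\Br(Y_{\kb})[p']^{\pi_1(k')}|.$$
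Following work of Orr and Skorobogatov in characteristic zero \cite[Theorem 5.1]{OS}, Ambrosi proved that, under (T), $b'(Y)$ is bounded on the forms of degree $\le d$ \cite[Theorem 1.1.2.1]{Amb}. Condition (T) is necessary for this. His theorem leaves out the prime $p$, and does not say how the bound depends on $d$ or on $X$. We address these three points, starting with the first.

\begin{theorem}\label{exponent}
Let $X$ be a smooth projective geometrically integral $k$-variety satisfying \textup{(T)}. There is an integer $N=N(X)\geq1$ such that, for every form $Y/k'$ of $X$,
$$N\,[k':k]\cdot \Br(Y_{k'^s})[p^\infty]^{\pi_1(k')}=0.$$
Consequently, on the forms of degree $\le d$, the whole group $\Br(Y_{k'^s})^{\pi_1(k')}$ has bounded exponent. If $\Br(X_{\kb})[p]$ is finite, its image in $\Br(Y_{\kb})$ has bounded order.
\end{theorem}

In general the linear dependence on $[k':k]$ cannot be improved (\S\ref{examples}).

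\subsubsection{The optimal bound at $p$}\label{defp}
Let $b_p(Y)$ be the number of elements of the maximal divisible subgroup of $\Br(Y_{\kb})[p^\infty]$ that come from $\Br(Y_{k'^s})$ and are fixed by $\pi_1(k')$. When $\Br(X_{\kb})[p]$ is finite, the restriction to the divisible subgroup changes the count only by a bounded factor. In \S\ref{psi} we attach to $Y$ a $p$-divisible group $\Psi_Y$ over $k'$ such that $b_p(Y)=|\Psi_Y(k')|$.

Let $\Psi$ be any $p$-divisible group over $k$, and let
$$0=\Psi_0\subset\Psi_1\subset\dots\subset\Psi_a=\Psi^0$$
be the slope filtration of its connected part \cite{Zink}. Thus $\Psi_i/\Psi_{i-1}$ is isoclinic of slope $\sigma_i$, where $1\geq\sigma_1>\dots>\sigma_a>\sigma_{a+1}:=0$ and $\mu_{p^\infty}$ has slope $1$. Let $T$ be the Tate module of $\Psi(\kb)$ and $V:=T\otimes\Q_p$, so that $\Psi(\kb)=V/T$. The rational Tate modules $V_i$ of the groups $(\Psi/\Psi_i)(k^s)\subseteq\Psi(\kb)$ form a flag
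$$V_0\subseteq V_1\subseteq\dots\subseteq V_a=V.$$
Let $\h\subseteq\End(V)$ be the Lie algebra of the image of $\pi_1(k)$. For a subspace $W\subseteq V$, write $\rho_\h(W)$ for the dimension of the image of $\h$ in $\Hom(W,V)$. For $t\geq0$ put
\begin{equation}\label{phi}
\phi_i(t):=\max_{W\subseteq V_i}\bigl(\dim W-t\rho_\h(W)\bigr),\qquad
\Phi(t):=\sum_{i=1}^a(\sigma_i-\sigma_{i+1})\phi_i(t).
\end{equation}
These functions are nonnegative, nonincreasing and piecewise linear. Finally, let $[k':k]_s$ be the separable degree, and let $m(k')$ be the least $m\geq 0$ such that $k'^{p^m}\subseteq k^s$.

\begin{theorem}\label{sharpp}
Let $X$ be as in Theorem \ref{exponent}, and take $\Psi=\Psi_X$. For real numbers $t,u\geq0$, the following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that $b_p(Y)\le C\,[k':k]_s^{\,t}\,p^{\,u\,m(k')}$ for every form $Y/k'$ of $X$.
\item $\phi_0(t)=0$ and $u\geq\Phi(t)$.
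\end{enumerate}
They hold for $t=u=\dim V$.
\end{theorem}

We denote by $\beta$ the least $t\geq 0$ with $\phi_0(t)=0$ and $\Phi(t)\le t$. It is a rational number.

\subsubsection{The optimal bound away from $p$}\label{defl}
Now let $X$ be smooth and proper. Let $\F$ be the algebraic closure of $\F_p$ in $\kb$, and $\Delta:=\pi_1(k\F)$. Write $q(k')$ for the cardinality of $k'\cap\F$, and set $q:=q(k)$ and $g(k'):=[k'\F:k\F]$. Then $[k':k]=g(k')\log_q q(k')$.

For a form $Y/k'$, the eigenvalues $\mu$ of the geometric Frobenius of $k'\cap\F$ on $V_\ell(Y)^{\pi_1(k'\F)}$ are algebraic and independent of $\ell$ (\S\ref{constantpart}). Define $\alpha(Y)\in\Q$ by
$$q(k')^{\alpha(Y)}=\prod_\mu\max(1,|\mu|_p),$$
and let $\ab$ be the common value of $\alpha(X_{k'})$ for all sufficiently large $k'$.

Let $G_\ell$ be the neutral component of the Zariski closure of the image of $\Delta$ in $\GL(V_\ell(X))$. It is semisimple. Let $\g_\ell$ be its Lie algebra and $\Vv_\ell$ the $G_\ell$-stable complement of $V_\ell(X)^{G_\ell}$. Put
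$$\gamma:=\max_{0\neq W\subseteq \Vv_\ell}\frac{\dim W}{\rho_{\g_\ell}(W)},$$
with $\gamma:=0$ if $\Vv_\ell=0$. This is independent of $\ell$ (\S\ref{monodromy}).

\begin{theorem}\label{sharpl}
Let $X$ be a smooth proper $k$-variety satisfying \textup{(T)}.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a constant $C$ such that, for every form $Y/k'$ of $X$,
$$b'(Y)\le C\,q(k')^{\ab}\,g(k')^{\gamma+\varepsilon}.$$
\item There are a constant $c>0$ and a nonempty set of integers $g$, infinite if $\gamma>0$, such that for each of them there are extensions $k'$ with $g(k')=g$, with $q(k')$ arbitrarily large, and with $b'(X_{k'})\geq c\,q(k')^{\ab}g^{\gamma}$.
\end{enumerate}
\end{theorem}

\subsubsection{Dependence on $d$ and on $X$}
Let $C'(X,d)$ be the maximum of $b'(Y)$ on the forms of degree $\le d$; it is the best constant in Ambrosi's theorem. For $X$ projective and geometrically integral, define $C_p(X,d)$ and $C(X,d)$ in the same way from $b_p(Y)$ and from $b'(Y)b_p(Y)$.

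\begin{corollary}\label{growth}
Assume that $X$ satisfies \textup{(T)}, and let $d\to\infty$.
\begin{enumerate}
\item If $\ab>0$, then $C'(X,d)\asymp q^{\alpha^*d}$, where $\alpha^*>0$ is the maximum of $\alpha(Y)/g(k')$ over all forms. One has $\alpha^*=\ab$ when $\alpha(X)=\ab$.
\item If $\ab=0$, then $C'(X,d)\le d^{\gamma+o(1)}$. Equality holds if the $\pi_1(k)$-modules $V_\ell(X)$ are semisimple.
\item $C_p(X,d)\ll d^\beta$. If $k$ has transcendence degree $\le1$, then $C_p(X,d)\asymp d^\beta$.
\item If $\ab=0$, then $C(X,d)\le d^{\max(\beta,\gamma)+o(1)}$. Equality holds under the additional assumptions of \textup{(2)} and \textup{(3)}.
\end{enumerate}
\end{corollary}

The semisimplicity in (2) is part of the Grothendieck--Serre conjecture, and is known for abelian varieties. For the last statement, set $\tau(X):=\prod_{\ell}|H^3(X_{\kb},\Z_\ell)_{\mathrm{tors}}|$. This is finite by Gabber's theorem; see \cite[Fact 3.1]{CHT1}.

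\begin{corollary}\label{uniform}
Fix a smooth connected $\F_q$-variety $\mathcal K$ with function field $k$, an integer $r_0$, a prime $\ell_0\ne p$, and a bound $D$ for the ramification at infinity in the sense of \cite{EK}. Consider all $X$ satisfying \textup{(T)} that extend to a smooth proper $\mathcal K$-scheme and for which $V_{\ell_0}(X)$ has dimension $\le r_0$ and ramification bounded by $D$. Then Theorem \ref{sharpl}\textup{(1)} holds with $C=C_0\,\tau(X)$, where $C_0$ is independent of $X$. If $r_0<p-1$, the condition on ramification is automatic.
\end{corollary}

\subsection{$p$-divisible groups and representations}
The theorems rest on two results which do not involve forms or the Tate conjecture.

\subsubsection{Points over inseparable extensions}
Let $\lambda$ be a prime, $T$ a lattice in a $\Q_\lambda$-vector space $V$, and $W\subseteq V$ a subspace. We write $W[\lambda^\infty]$ for the image of $W$ in $V/T$, and $W[\lambda^n]$ for its $\lambda^n$-torsion. Put $K_m:=(k^s)^{1/p^m}$.

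\begin{proposition}\label{pdiv}
Let $\Psi$ be a $p$-divisible group over $k$, with the notation of \S\ref{defp}. There is an integer $c$ such that, for every $m\geq0$, each of the two groups
$$\Psi(K_m)\qquad\text{and}\qquad V_0[p^\infty]+\sum_{i=1}^aV_i[p^{\lfloor m\sigma_i\rfloor}]$$
contains $p^c$ times the other.
\end{proposition}

\subsubsection{Invariants of geometric monodromy}
\begin{proposition}\label{adelic}
Let $X$ be smooth and proper, and let $\Delta_0\subseteq\Delta$ be the kernel of a continuous representation of $\Delta$ on a finite-dimensional $\Q_p$-vector space (for instance $\Delta_0=\Delta$). For every $\varepsilon>0$ there is a constant $C$ such that, for all open subgroups $U\subseteq\Delta$ and all collections of $\Delta$-stable lattices $T_\ell\subseteq\Vv_\ell$,
$$\prod_{\ell\neq p}|(\Vv_\ell/T_\ell)^U|\le C\,[\Delta_0:\Delta_0\cap U]^{\gamma+\varepsilon}.$$
\end{proposition}

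\subsection{Strategy}
At $p$, the Galois module $\Br(Y_{\kb})$ does not record which classes are defined over $k'^s$. Moreover, a form need not become trivial over a separable extension, since the automorphism scheme of $X$ can be nonreduced. We deal with the first problem by working with $\Psi_Y$. This group is a variant of the enlarged formal Brauer group of Artin and Mazur \cite{AM}, and we obtain it from a representability theorem of Bragg and Olsson \cite{BO}. For the second, we show that a bounded number of $p$-th roots suffices to trivialize every form. Proposition \ref{pdiv} is proved by following the class of the connected--\'etale sequence under iterates of Frobenius. Condition (T) enters through the theorem of Li and Qin, Fact \ref{finiteness}(2).

Away from $p$, we use Ambrosi's results to untwist the representations. The factor $q(k')^{\ab}$ comes from the product formula, as does the power of $q$ in the Artin--Tate formula. The number $\gamma$ is the analogue of the exponent conjectured by Hindry and Ratazzi for the torsion of an abelian variety over a number field. Their conjecture was deduced from the Mumford--Tate conjecture by Le Fourn, Lombardo and Zywina \cite{LLZ}. The definition of $\gamma$ as a slope is taken from that paper, and Lemma \ref{lie} is a filtered version of their estimate at one prime. For large $\ell$ we combine the maximality theorem of Cadoret, Hui and Tamagawa \cite{CHT1} with the measuring argument of Chermak and Delgado \cite{CD}.

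\subsection{Organization of the paper}
Section \ref{sec2} contains the proofs of Propositions \ref{pdiv} and \ref{adelic}. Section \ref{sec3} derives the results on Brauer groups, and closes with examples and with the questions that remain open.

\subsection{Conventions and notation}
We write $A\ll B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. The symbol $c(r)$ stands for positive constants depending only on $r$. We fix extensions to $\overline\Q$ of the usual absolute values $|\cdot|_\infty$ and $|\cdot|_p$. Cohomology of group schemes is fppf cohomology.

\section{$p$-divisible groups and representations}\label{sec2}

\subsection{Proof of Proposition \ref{pdiv}}
\subsubsection{Preliminary reduction}
Write $K:=k^s$ and $M_m:=\Psi(K_m)$, and let $M'_m$ be the second group in the statement. Let $F$ be the relative Frobenius. A point $x\in\Psi(\kb)$ lies in $M_m$ if and only if $F^mx\in\Psi^{(p^m)}(K)$. Since multiplication by $p$ factors through $F$,
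\begin{equation}\label{step}
pM_{m+1}\subseteq M_m\subseteq M_{m+1}.
\end{equation}
The $M'_m$ satisfy the same inclusions, because $\sigma_i\le1$. So we may restrict $m$ to the multiples of a fixed integer. The statement is also invariant under isogeny.

\begin{fact}[\cite{Zink}, {\cite[Theorem 2.1]{OZ}}]\label{slope}
After replacing $\Psi$ by a $k$-isogenous group, there is $m_0\geq1$ such that, for all $i$, the number $m_0\sigma_i$ is an integer, and $p^{-m_0\sigma_i}F^{m_0}$ is an isogeny $\Psi_i\to\Psi_i^{(p^{m_0})}$ inducing an isomorphism on $\Psi_i/\Psi_{i-1}$.
\end{fact}

We make this replacement and assume $m_0\mid m$. By iteration, Fact \ref{slope} holds with $m$ in place of $m_0$.

\subsubsection{The extension class}
A finite commutative $K$-group scheme is the kernel of a surjection of smooth commutative groups. As $K$ is separably closed, its $H^2$ vanishes. If it is connected, its $H^0$ vanishes too. Hence $H^1(K,-)$ is exact on connected finite commutative group schemes. For a connected $p$-divisible group $\Theta$ over $K$, set
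$$\HH(\Theta):=\varprojlim_nH^1(K,\Theta[p^n]).$$
It follows that $\HH$ is an exact functor, that $\HH(\Theta)$ is torsion free and $p$-adically complete, and that $\HH(\Theta)/p^n=H^1(K,\Theta[p^n])$.

The boundary maps of the connected--\'etale sequences of the $\Psi[p^n]$ define a linear map $\xi:T\to\HH(\Psi^0)$. For $v\in T$, the point $p^{-n}v\in V/T$ lies in $\Psi(K)$ if and only if $p^n$ divides $\xi(v)$. Applying this to $\Psi^{(p^m)}$, and using functoriality for $F^m$, we get
\begin{equation}\label{criterion}
p^{-n}v\in M_m\iff F^m\xi(v)\in p^n\,\HH\bigl((\Psi^0)^{(p^m)}\bigr).
\end{equation}
Applying it to $\Psi/\Psi_i$, we see that $T_i:=T\cap V_i$ equals $\xi^{-1}(\HH(\Psi_i))$.

\subsubsection{End of the proof}
The map $\xi$ vanishes on $T_0$. For $i\geq1$ and $v\in T_i$, the element $F^m\xi(v)$ is divisible by $p^{m\sigma_i}$. So $M'_m\subseteq M_m$ by \eqref{criterion}.

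For the converse, note that $\xi$ induces injections $\xi_i:T_i/T_{i-1}\to\HH(\Psi_i/\Psi_{i-1})$. All norms on a finite-dimensional $\Q_p$-vector space are equivalent. Hence there is $c$ such that, for all $i\geq1$, $v\in T_i$ and $n\geq0$,
$$\xi_i(v)\in p^n\HH(\Psi_i/\Psi_{i-1})\ \Longrightarrow\ p^cv\in p^nT_i+T_{i-1}.$$
Let $x\in M_m\cap V_i[p^\infty]$ with $i\geq1$, and write $x=p^{-n}v$ with $v\in T_i$ and $n\geq m\sigma_i$. The module $\HH(\Psi_i^{(p^m)})$ is saturated in $\HH((\Psi^0)^{(p^m)})$, so by \eqref{criterion} the element $F^m\xi(v)$ is divisible by $p^n$ in it. On $\Psi_i/\Psi_{i-1}$, the map $F^m$ is $p^{m\sigma_i}$ times an isomorphism. Therefore $p^{n-m\sigma_i}$ divides $\xi_i(v)$, and
$$p^cx\in V_i[p^{m\sigma_i}]+V_{i-1}[p^\infty].$$
The first summand is contained in $M'_m\subseteq M_m$. Thus $p^cx\in M'_m+(M_m\cap V_{i-1}[p^\infty])$. Descending induction on $i$ gives $p^{ac}M_m\subseteq M'_m$. \qed

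\subsection{Estimates at one prime}
\subsubsection{Subspaces}\label{subspaces}
Let $\h\subseteq\End(V)$ be a Lie algebra, and $\rho:=\rho_\h$. The annihilator of $W+W'$ in $\h$ is the intersection of those of $W$ and $W'$, and the annihilator of $W\cap W'$ contains their sum. So for $t\geq0$ the function $f_t:=\dim-t\rho$ satisfies
\begin{equation}\label{super}
f_t(W+W')+f_t(W\cap W')\geq f_t(W)+f_t(W').
\end{equation}
Suppose that $W_i\subseteq V_i$ attain the maxima $\phi_i(t)$ in \eqref{phi}. By \eqref{super}, $W_i+W_{i+1}$ also attains $\phi_{i+1}(t)$. Hence \emph{the maxima are attained on a chain $W_1\subseteq\dots\subseteq W_a$.}

\subsubsection{Finite subgroups}
Let $\lambda$ be any prime, possibly $p$. Let $T$ be a lattice in a $\Q_\lambda$-vector space $V$, and let $\Pi\subseteq\GL(T)$ be a closed subgroup with Lie algebra $\h$. Fix a flag $V_0\subseteq\dots\subseteq V_a=V$, with $a\geq0$, and define $\phi_i$ by \eqref{phi}. For a finite subgroup $H\subseteq V/T$, let $\iota(H)$ be the index in $\Pi$ of its pointwise stabilizer.

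\begin{lemma}\label{lie}
Below, logarithms are to the base $\lambda$, and the error terms are independent of $H$ and of the integers $m_i$.
\begin{enumerate}
\item Assume $t\geq 0$ and $\phi_0(t)=0$. If $m_1\geq\dots\geq m_{a+1}=0$ and $H$ is a finite subgroup of $V_0[\lambda^\infty]+\sum_{i=1}^aV_i[\lambda^{m_i}]$, then
$$\log|H|\le t\log\iota(H)+\sum_{i=1}^a(m_i-m_{i+1})\phi_i(t)+O(1).$$
\item Let $W_1\subseteq\dots\subseteq W_b$ be subspaces of $V$, let $m_1\geq\dots\geq m_{b+1}=0$, and let $H=\sum_iW_i[\lambda^{m_i}]$. Then
\begin{align*}
\log|H|&=\textstyle\sum_i(m_i-m_{i+1})\dim W_i,\\
\log\iota(H)&\le\textstyle\sum_i(m_i-m_{i+1})\rho(W_i)+O(1).
\end{align*}
\item If $\h$ kills no nonzero vector of $V_0$, there is $c$ such that every finite $H\subseteq V_0[\lambda^\infty]$ is killed by $\lambda^c\iota(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda:=\h\cap\lambda^e\End(T)$ with $e\geq2$ large. Then $\exp$ is a bijection, preserving Haar measures, from $\Lambda$ onto an open normal subgroup of $\Pi$. For $x\in\Lambda$ we have $\exp(x)-1\in\GL(T)\,x$, so $\exp(x)$ fixes $H$ pointwise if and only if $xH=0$. Let $\Lambda_H$ be the image of $\Lambda$ in $\Hom(H,V/T)$. It follows that $|\Lambda_H|$ divides $\iota(H)$, with bounded quotient.

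(3) The group $\iota(H)H$ is killed by $\Lambda$. By hypothesis, the subgroup of $V_0[\lambda^\infty]$ killed by $\Lambda$ is finite.

(2) For the first formula, use a basis of $T$ adapted to the chain. For the second, let $\Lambda_i\subseteq\Lambda$ be the annihilator of $W_i$, with $\Lambda_0:=\Lambda$. These form a decreasing chain of saturated submodules of coranks $\rho(W_i)$. The lattice $\sum_{i=0}^b\lambda^{m_{i+1}}\Lambda_i$ kills $H$, and the logarithm of its index in $\Lambda$ is $\sum_i(m_i-m_{i+1})\rho(W_i)$.

(1) Put $T_i:=T\cap V_i$. Let $\rho_{i,w}$ be the minimum of $\rho$ on the $w$-dimensional subspaces of $V_i$, so that $w-t\rho_{i,w}\le\phi_i(t)$. The $w$-tuples $(v_1,\dots,v_w)$ in $T_i$ that are independent modulo $\lambda$ form a compact set. Hence there is $c\geq1$ such that, for all $i$, $w$ and all such tuples, the matrix of
\begin{equation}\label{ev}
\Lambda\to T^w,\qquad x\mapsto(xv_1,\dots,xv_w)
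\end{equation}
has a minor of size $\rho_{i,w}$ which is nonzero modulo $\lambda^c$. The same is then true for tuples congruent to these modulo $\lambda^cT$.

Choose a basis $(v_j)$ of $T$ and integers $n_1\geq n_2\geq\dots\geq0$ such that the $\lambda^{-n_j}v_j$ generate $H$. For $n\geq1$, let $w(n)$ and $\nu(n)$ be the numbers of cyclic factors of order $\geq\lambda^n$ of $H$ and of $\Lambda_H$. Thus $\log|H|=\sum_nw(n)$ and $\log|\Lambda_H|=\sum_n\nu(n)$.

Let $0\le i\le a$ and $n>m_{i+1}+c$, and put $w:=w(n)$. Since $\lambda^{m_{i+1}}H\subseteq V_i[\lambda^\infty]$, the vectors $v_1,\dots,v_w$ lie in $T_i+\lambda^cT$. So at least $\rho_{i,w}$ elementary divisors of \eqref{ev} divide $\lambda^c$. The image of \eqref{ev} modulo $\lambda^n$ is a quotient of $\Lambda_H$, whence $\nu(n-c)\geq\rho_{i,w}$. Therefore
$$w(n)-t\,\nu(n-c)\le\phi_i(t).$$
Use this with $i=0$ for $n>m_1+c$, and with $i\geq1$ for $m_{i+1}+c<n\le m_i+c$. Summing over $n$, and bounding the terms with $n\le c$ by $\dim V$, gives (1).
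\end{proof}

\subsection{Proof of Proposition \ref{adelic}}
\subsubsection{Geometric monodromy}\label{monodromy}
\begin{fact}\label{mono}
Let $X$ be a smooth proper $k$-variety.
\begin{enumerate}
\item \cite{Del}, \cite[\S3.1.2]{Amb}: The $V_\ell(X)$ form a $\Q$-rational compatible system, pure of weight $0$, on a smooth model of $k$. The group $\Delta$ acts semisimply on them, and $G_\ell$ is semisimple.
\item \cite{Chin}, \cite{DA1}: There is a semisimple group with a representation, over a number field, from which every pair $(G_\ell,V_\ell(X))\otimes\overline\Q_\ell$ is obtained by extension of scalars.
\item \cite[Theorems 1.1 and 1.2]{CHT1}: For $\ell\gg0$, the simply connected cover of $G_\ell$ extends to a semisimple $\Z_\ell$-group scheme $\mathcal G_\ell$ such that the image of $\mathcal G_\ell(\Z_\ell)$ in $G_\ell(\Q_\ell)$ is contained in the image of $\Delta$.
\item \cite{BGP}: Some open subgroup of $\Delta$ has image in $\prod_\ell\GL(V_\ell(X))$ equal to the product of its projections.
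\end{enumerate}
\end{fact}

In the references, (2) concerns the connected arithmetic monodromy group of the semisimplification, whose derived group is $G_\ell$. Parts (3) and (4) are stated for cohomology, and pass to its quotients. For (3), this is because the simply connected cover of a quotient of a semisimple group is a direct factor of the simply connected cover.

On the subspaces of $\Vv_\ell$ we have $f_\gamma\le0$. By \eqref{super}, there is a largest subspace $W_\ell\subseteq\Vv_\ell$ with
\begin{equation}\label{Wl}
\dim W_\ell=\gamma\,\rho(W_\ell),\qquad\rho:=\rho_{\g_\ell}.
\end{equation}
It is nonzero if $\gamma>0$. It is stable under the normalizer of $G_\ell$, hence under $\pi_1(k)$, and $\rho(W_\ell)$ is the dimension of the image of $G_\ell$ in $\GL(W_\ell)$. The same construction over $\overline\Q_\ell$ gives a subspace which, being unique, descends to $\Q_\ell$. So $\gamma$ can be computed over $\overline\Q_\ell$, and is independent of $\ell$ by Fact \ref{mono}(2).

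\subsubsection{Large primes}
\begin{lemma}\label{large}
Let $\ell\gg0$, let $\Gamma$ be the image of $\mathcal G_\ell(\Z_\ell)$ in $G_\ell(\Q_\ell)$, and let $T$ be any $\Gamma$-stable lattice in $V:=\Vv_\ell$. Then $(V/T)^\Gamma=0$, and $|(V/T)^U|\le c(r)[\Gamma:U]^\gamma$ for every open subgroup $U\subseteq\Gamma$.
\end{lemma}

\begin{proof}
Write $\mathcal G_\ell=\prod_j\mathcal G_j$, where the generic fibre of $\mathcal G_j$ has a $\Q_\ell$-simple Lie algebra $\g_j$, and put $\Lambda_j:=\Lie\mathcal G_j$. Only finitely many root systems and highest weights can occur in dimension $\le r$. So for $\ell$ large the Killing form of $\Lambda_j$ is perfect, $\Lambda_j/\ell$ is a simple Lie algebra over $\F_\ell$, and the centre of $\mathcal G_j$ is \'etale of order $\le c(r)$. By Nakayama's lemma, the nonzero ideals of $\Lambda_j$ are the $\ell^n\Lambda_j$.

Let $A\subseteq\End(T)$ be the $\Z_\ell$-algebra generated by $\Gamma$, and $I\subseteq A$ the ideal generated by the $g-1$ for $g\in\Gamma$. The group $\mathcal G_j$ is quasi-split, and $\Lambda_j$ is generated as a Lie algebra by the nilradicals of two opposite Borel subalgebras. If $x$ is in one of these nilradicals and $\ell$ is large, then $\exp(x)\in\mathcal G_j(\Z_\ell)$, and $x$ acts on $V$ as $-\sum_{n=1}^{r}(1-\exp x)^n/n$. Hence $\Lambda_j\subseteq I$.

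Let $\Omega_j\in\Lambda_jA$ be the Casimir operator formed with bases of $\Lambda_j$ that are dual for the Killing form. It is semisimple with kernel $V^{\g_j}$, and its nonzero eigenvalues lie in a finite set $S\subset\Q^\times$ depending only on $r$. For $\ell$ large, the projector
$$e_j:=1-\prod_{s\in S}(1-\Omega_j/s)$$
onto $\g_jV$ therefore lies in $\Lambda_jA$. For a set $J$ of indices, put $e_J:=\prod_{j\in J}e_j\prod_{j\notin J}(1-e_j)$. These are orthogonal idempotents of $A$ with sum $1$. We have $e_J\in\Lambda_jA$ for $j\in J$, and $e_\emptyset=0$ since $V^{G_\ell}=0$. In particular $1\in I$, so $(V/T)^\Gamma=0$.

For a finite subgroup $H\subseteq V/T$, let $\Gamma_H$ be its pointwise stabilizer and $\theta(H):=|H|/[\Gamma:\Gamma_H]^\gamma$. It remains to show that $\theta(H)\le c(r)$. As $\Gamma_{H+H'}=\Gamma_H\cap\Gamma_{H'}$ and $\Gamma_{H\cap H'}\supseteq\Gamma_H\Gamma_{H'}$, we have
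$$\theta(H+H')\,\theta(H\cap H')\geq\theta(H)\,\theta(H').$$
So, among the subgroups of a given $V[\ell^n]$ on which $\theta$ is maximal, there is a largest one, and it is $\Gamma$-stable. We may thus assume that $H$ is an $A$-module.

The annihilator of $H$ in $\Lambda_j$ is then an ideal $\ell^{n_j}\Lambda_j$. For $g\in\Gamma_H$ and $x\in\Lambda_j$, the element $gxg^{-1}-x$ kills $H$. Hence $\Gamma_H$ acts trivially on $\bigoplus_j\Lambda_j/\ell^{n_j}$. The kernel of the adjoint representation of $\mathcal G_j$ is its centre, and $|\mathcal G_j(\F_\ell)|\geq(\ell-1)^{\dim\g_j}$. By smoothness of $\mathcal G_j$ we obtain
$$\ell^{\sum_jn_j\dim\g_j}\le c(r)\,[\Gamma:\Gamma_H].$$
On the other hand $H=\bigoplus_Je_JH$, and $e_JH\subseteq e_JV/e_JT$ is killed by $\ell^{n_j}$ for each $j\in J$. For $n\geq1$, let $W(n)$ be the sum of the $e_JV$ such that $n_j\geq n$ for all $j\in J$. The $\g_j$ with $n_j<n$ kill $W(n)$. Therefore
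$$\log_\ell|H|\le\sum_{n\geq1}\dim W(n)\le\gamma\sum_{n\geq1}\rho(W(n))\le\gamma\sum_jn_j\dim\g_j.$$
The last two displays give $\theta(H)\le c(r)$.
\end{proof}

\subsubsection{End of the proof}
A compact Zariski dense subgroup of a semisimple $\Q_\ell$-group is open. For $\ell\gg0$, let $\Gamma_\ell$ be the image of $\mathcal G_\ell(\Z_\ell)$. It is generated by pro-$\ell$ subgroups, since $\mathcal G_\ell(\F_\ell)$ is generated by unipotent elements. So it has no proper open subgroup of index $<\ell$.

By Fact \ref{mono}(3) and (4), the image of $\Delta$ in $\prod_\ell\GL(V_\ell(X))$ therefore contains a product $\prod_\ell\Gamma_\ell$, where $\Gamma_\ell$ is as above for $\ell\gg0$ and is some compact open subgroup of $G_\ell(\Q_\ell)$ for the other $\ell$. The quotient of the image of $\Delta$ by that of $\Delta_0$ has an open normal pro-$p$ subgroup. So $\Gamma_\ell$ maps trivially to this quotient for $\ell\gg0$, and for every $\ell$ after shrinking finitely many factors. Thus we may assume that $\prod_\ell\Gamma_\ell$ lies in the image of $\Delta_0$.

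Intersect the image of $\Delta_0\cap U$ with $\prod_\ell\Gamma_\ell$, and let $U_\ell\subseteq\Gamma_\ell$ be the projections of this intersection. Their indices $n_\ell$ satisfy $\prod_\ell n_\ell\le[\Delta_0:\Delta_0\cap U]$, and the invariants of $U$ are fixed by $U_\ell$.

Let $\ell$ be so large that Lemma \ref{large} applies and $\ell^\varepsilon\geq c(r)$. Since $n_\ell=1$ or $n_\ell\geq\ell$, the lemma gives $|(\Vv_\ell/T_\ell)^{U_\ell}|\le n_\ell^{\gamma+\varepsilon}$. For each of the finitely many other $\ell$, Lemma \ref{lie}(1) with $a=0$ and $t=\gamma$ gives $|(\Vv_\ell/T_\ell)^{U_\ell}|\ll n_\ell^\gamma$. This is uniform in $T_\ell$: by the Jordan--Zassenhaus theorem, the semisimple $\Gamma_\ell$-module $\Vv_\ell$ has finitely many isomorphism classes of stable lattices. Taking the product over $\ell$ proves the proposition. \qed

\section{Proofs of the theorems}\label{sec3}

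\subsection{Proof of Theorems \ref{exponent} and \ref{sharpp}}
\subsubsection{The $p$-divisible group of $X$}\label{psi}
\begin{fact}\label{flat}
Let $f:X\to\operatorname{Spec}k$ be smooth, projective and geometrically integral. Direct images are taken on the big fppf site.
\begin{enumerate}
\item \cite[Corollary 1.4]{BO}: $R^2f_*\mu_{p^n}$ is an affine $k$-group scheme of finite type.
\item \cite[Appendix, by A.~Petrov]{Sko}: $\Br(X_{\kb})[p^\infty]$ is the direct sum of finitely many copies of $\Q_p/\Z_p$ and a group of finite exponent.
\item \cite[proofs of Proposition 2.1 and Lemma 2.2]{LQ}: The map $\Br(X_{k^s})\to(R^2f_*\mathbb G_m)(k^s)$ is surjective. Its kernel is killed by the order of the finite group scheme $\Pic^0_X/\Pic^0_{X,\mathrm{red}}$.
\end{enumerate}
\end{fact}

Let $\mathcal B$ be the $p$-primary torsion subsheaf of $R^2f_*\mathbb G_m$, so that $\mathcal B(\kb)=\Br(X_{\kb})[p^\infty]$. By the Kummer sequence, $\mathcal B[p^n]$ is the quotient of $R^2f_*\mu_{p^n}$ by the finite group scheme $\Pic_X/p^n$. So it is an affine group scheme of finite type. The closed subgroup schemes $p^n\mathcal B[p^{n+1}]$ of $\mathcal B[p]$ decrease with $n$, hence are constant for $n\geq n_0$. Put
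$$\Psi_X:=p^{n_0}\mathcal B.$$
Then $\Psi_X[p]=p^n\Psi_X[p^{n+1}]$ for all $n$. By induction on $n$ we get $\Psi_X[p^n]\subseteq p\Psi_X$, so multiplication by $p$ is surjective on $\Psi_X$. It follows that $\Psi_X(\kb)$ is the maximal divisible subgroup of $\Br(X_{\kb})[p^\infty]$. By Fact \ref{flat}(2), the finite type group scheme $\Psi_X[p]$ has finitely many $\kb$-points, so it is finite. Hence $\Psi_X$ is a $p$-divisible group.

The construction commutes with field extensions. The integer $n_0$ and the order in Fact \ref{flat}(3) depend only on $X_{\kb}$. So, for every form $Y/k'$, Fact \ref{flat}(3) gives $b_p(Y)=|\Psi_Y(k')|$. It also shows that it suffices to prove the first assertion of Theorem \ref{exponent} for the group $\Psi_Y(k')$.

Use the notation of \S\ref{defp} for $\Psi_X$. Then
\begin{equation}\label{noinv}
\h\text{ kills no nonzero vector of }V_0.
\end{equation}
Indeed, such a vector is fixed by $\pi_1(k')$ for a finite separable extension $k'$, so $\Psi_X(k')$ contains $\Q_p/\Z_p$. By Fact \ref{flat}(3), the group $\Br(X_{k^s})[p^\infty]^{\pi_1(k')}$ then has infinite exponent. This contradicts Fact \ref{finiteness}(2) for $X_{k'}$.

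\subsubsection{Trivializing a form}
\begin{lemma}\label{triv}
There are integers $h\geq 0$ and $n_1\geq1$, depending only on $X$, with the following property. For every form $Y/k'$, the group $\Psi_Y(k')$ embeds in $\Psi_X(K_{m(k')+h})^U$, for an open subgroup $U\subseteq\pi_1(k')$ of index dividing $n_1$.
\end{lemma}

\begin{proof}
The automorphism scheme of $X_{\kb}$ is locally of finite type, and its local rings at closed points are all isomorphic. So there is $h$ such that $x^{p^h}=0$ for every nilpotent local section $x$ of its structure sheaf.

Let $L:=k'^s$, and let $\operatorname{Spec}R$ be a nonempty affine open subscheme of the $L$-scheme $\mathrm{Isom}(X_L,Y_L)$. Over $\kb$ it becomes an open subscheme of the automorphism scheme. The finitely generated $L$-algebra $R':=L\cdot R^{p^h}$ satisfies $R'\otimes_L\kb=(R\otimes_L\kb)^{p^h}$, and this ring is reduced by the choice of $h$. As $L$ is separably closed, there is an $L$-algebra map $\chi:R'\to L$. Then $x\mapsto\chi(x^{p^h})^{1/p^h}$ is an $L$-algebra map $R\to L^{1/p^h}$. So $X$ and $Y$ become isomorphic over $L^{1/p^h}\subseteq K_{m(k')+h}$.

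Such an isomorphism identifies $\Psi_Y(\kb)$ with $\Psi_X(\kb)=V/T$, and maps $\Psi_Y(k')$ into $\Psi_X(K_{m(k')+h})$. It is defined over a finite extension of $k'$, so the two resulting actions of $\pi_1(k')$ on $T$ agree on an open subgroup. Let $U$ be the subgroup on which both are trivial modulo $p^2$. Its index divides $n_1:=|\GL(T/p^2)|^2$. The two images of an element of $U$ lie in $1+p^2\End(T)$ and have the same $n$-th power for some $n\geq1$. Taking logarithms, we see that they are equal. Hence the image of $\Psi_Y(k')$ is fixed by $U$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{exponent}}
Let $m:=m(k')$, and let $U$ be as in Lemma \ref{triv}. By \eqref{step} and Proposition \ref{pdiv}, multiplication by $p^{m+h+c}$ maps $\Psi_X(K_{m+h})^U$ into $V_0[p^\infty]^U$. By \eqref{noinv} and Lemma \ref{lie}(3), the latter group is killed by a fixed power of $p$ times $[\pi_1(k):U]$. This index divides $n_1[k':k]_s$, and $p^m[k':k]_s$ divides $[k':k]$. This proves the first assertion.

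The second follows from the first and from Ambrosi's theorem, because $\Br(Y_{k'^s})[p']=\Br(Y_{\kb})[p']$. The third follows from the second, because $\Br(X_{\kb})[n]$ is then finite for every $n$. \qed

\subsubsection{End of the proof of Theorem \ref{sharpp}}\label{endp}
Assume (2), and let $H$ be a finite subgroup of $\Psi_X(K_{m+h})^U$, with $m=m(k')$. By Proposition \ref{pdiv}, Lemma \ref{lie}(1) applies to $p^cH$ with $m_i=\lfloor(m+h)\sigma_i\rfloor$. Also $|H|\ll|p^cH|$. Let $n_p(k')\le[k':k]_s$ be the index of the image of $\pi_1(k')$ in the image of $\pi_1(k)$ in $\GL(V)$. By Lemma \ref{triv} we get
\begin{equation}\label{upperp}
b_p(Y)\ll n_p(k')^{t}\,p^{\,m(k')\Phi(t)},
\end{equation}
which implies (1).

Conversely, let $H$ be a finite subgroup of $V_0[p^\infty]+\sum_iV_i[p^{\lfloor m\sigma_i\rfloor}]$. Let $k'$ be the subfield of $K_m$ fixed by the pointwise stabilizer of $H$ in $\pi_1(k)$. It is a finite extension of $k$, and $p^cH\subseteq\Psi_X(k')$. Hence
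\begin{equation}\label{lowerp}
[k':k]_s=\iota(H),\qquad m(k')\le m,\qquad b_p(X_{k'})\gg|H|.
\end{equation}
Assume (1). Apply \eqref{lowerp} and Lemma \ref{lie}(2) with $m=0$ and $H=W[p^n]$, for $W\subseteq V_0$. Letting $n\to\infty$ gives $\phi_0(t)=0$. Next, let $(W_i)$ be a chain attaining the maxima $\phi_i(t)$, as in \S\ref{subspaces}, and take
\begin{equation}\label{Hm}
H=H_m:=\sum_{i=1}^aW_i[p^{\lfloor m\sigma_i\rfloor}].
\end{equation}
Lemma \ref{lie}(2) gives $|H_m|\gg\iota(H_m)^tp^{m\Phi(t)}$. Letting $m\to\infty$ gives $u\geq\Phi(t)$.

Finally, \eqref{noinv} implies $\phi_0(\dim V)=0$, and $\Phi\le\sigma_1\dim V\le\dim V$. \qed

\subsection{Proof of Theorem \ref{sharpl}}
\subsubsection{The constant part}\label{constantpart}
Let $Y/k'$ be a form, and write $q':=q(k')$ and $\Delta':=\pi_1(k'\F)$. By Fact \ref{mono}(1), the invariants of $\Delta'$ in $V_\ell(Y)$ are isomorphic to its coinvariants. Up to a Tate twist, these form the top degree compactly supported cohomology of $V_\ell(Y)$ on a smooth model of $k'$. By \cite{Del}, the other cohomology groups have smaller weights. So the characteristic polynomial of Frobenius on $V_\ell(Y)^{\Delta'}$ is determined by the poles of top weight of the $L$-function. It therefore has rational coefficients and is independent of $\ell$.

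Its roots $\mu$ satisfy $|\mu|_\infty=1$, and by (T) none is a root of unity. Let $M_\ell$ be the image of $V_\ell(Y)^{\Delta'}$ in $V_\ell(Y)/T_\ell(Y)\subseteq\Br(Y_{\kb})$, and let $k'_j$ be the constant extension of $k'$ of degree $j$. By the product formula,
\begin{equation}\label{product}
\prod_{\ell\neq p}|M_\ell^{\pi_1(k'_j)}|
=\prod_\mu|1-\mu^j|_\infty|1-\mu^j|_p
=q'^{\,j\alpha(Y)}\prod_\mu|1-\mu^j|_\infty\prod_{|\mu|_p=1}|1-\mu^j|_p.
\end{equation}

Extending $k'$ can only enlarge the space $V_\ell(Y)^{\Delta'}$, and it preserves the numbers $\log_{q'}|\mu|_p$ already present. Over a large extension, this space is $V_\ell(X)^{G_\ell}$. Hence $\alpha(Y)\le\ab$, and $\alpha(Y)$ takes finitely many values.

\subsubsection{The upper bound}
\begin{fact}[{\cite[Proposition 1.2.2.1 and \S2.1]{Amb}}]\label{untwist}
There is an open subgroup $U\subseteq\Delta'$ of index $\le c(r)$ such that, for every $\ell$, the $U$-modules $T_\ell(Y)$ and $T_\ell(X)$ are isomorphic and the image of $U$ has connected Zariski closure. Moreover, over a suitable finite extension of $k$, the arithmetic and geometric monodromy groups of all the $V_\ell(X)$ are connected.
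\end{fact}

We may take $U$ normal in $\Delta'$. The quotient of $\Br(Y_{\kb})[\ell^\infty]$ by $V_\ell(Y)/T_\ell(Y)$ is $H^3(Y_{\kb},\Z_\ell(1))_{\mathrm{tors}}$. These quotients contribute at most $\tau(X)$ to $b'(Y)$. The $\pi_1(k')$-stable filtration
$$V_\ell(Y)^{\Delta'}\subseteq V_\ell(Y)^U\subseteq V_\ell(Y)$$
induces a filtration of $V_\ell(Y)/T_\ell(Y)$. For each of its three graded pieces, we bound the product over $\ell$ of the orders of the invariants.

For the first piece, \eqref{product} gives the bound $2^rq'^{\alpha(Y)}$. On the second, the sum of the elements of $\Delta'/U$ acts as zero. So its invariants are killed by $[\Delta':U]$, and contribute at most $c(r)$. The third is isomorphic, as a $U$-module, to the quotient of $\Vv_\ell$ by the projection of $T_\ell(X)$, and Proposition \ref{adelic} applies to it. Altogether, for $\Delta_0$ as in that proposition,
\begin{equation}\label{upperl}
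b'(Y)\le C_0\,\tau(X)\,q'^{\alpha(Y)}\,[\Delta_0:\Delta_0\cap\Delta']^{\gamma+\varepsilon}.
\end{equation}
Here $C_0$ depends only on $\varepsilon$, on $\Delta_0$ and on the $\Delta$-representations $V_\ell(X)$. Taking $\Delta_0=\Delta$ proves (1).

\subsubsection{The lower bound}
We may replace $k$ by a finite extension, and so assume $\alpha(X)=\ab$. Fix $\ell$. Let $k_n/k$ be the Galois extension cut out by $W_\ell[\ell^n]\subseteq V_\ell(X)/T_\ell(X)$, with $W_\ell$ as in \eqref{Wl}. By Lemma \ref{lie}(2),
$$|W_\ell[\ell^n]|\gg g(k_n)^\gamma.$$
If $\gamma>0$, then $g(k_n)\to\infty$, since $\Delta$ has infinite image in $\GL(W_\ell)$. Write $q(k_n)=q^{e_n}$. As $e_n$ divides $|\GL_r(\Z/\ell^n)|$, its $p$-adic valuation is bounded.

Let $\mu$ run over the eigenvalues attached to $X/k$. By equidistribution, for fixed $n$ the integers $j$ with $|1-\mu^{je_n}|_\infty<1/(2r)$ for some $\mu$ have upper density $\le1/4$. So there are infinitely many $j$ prime to $p$ for which this does not happen. For these, the numbers $|1-\mu^{je_n}|_p$ with $|\mu|_p=1$ are bounded below independently of $n$ and $j$, because $\mu$ is not a root of unity and $je_n$ has bounded $p$-adic valuation.

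Let $k'$ be the constant extension of $k_n$ of such a degree $j$. By \eqref{product} for $X/k$, the groups $M_{\ell'}$, for $\ell'\neq p$, provide $\gg q(k')^{\ab}$ classes fixed by $\pi_1(k')$. The group $W_\ell[\ell^n]$ is fixed as well, and $M_\ell\cap W_\ell[\ell^\infty]$ is finite. Hence $b'(X_{k'})\gg q(k')^{\ab}g(k')^\gamma$. \qed

\subsection{Proof of Corollaries \ref{growth} and \ref{uniform}}
\subsubsection{Proof of Corollary \ref{growth}(1)}
The maximum $\alpha^*$ exists because $\alpha(Y)$ takes finitely many values. Consider a form of degree $\le d$, and put $g:=g(k')$. By \eqref{upperl}, $b'(Y)\ll q^{d\alpha(Y)/g}g^{\gamma+1}$. If $g\le2\ab/\alpha^*$, this is $\ll q^{\alpha^*d}$. Otherwise it is $\ll q^{\alpha^*d/2}d^{\gamma+1}\ll q^{\alpha^*d}$.

Conversely, fix a form $Y/k'$ attaining $\alpha^*$. Consider the at most $2r$ pairs $(\mu,v)$ with $v\in\{\infty,p\}$ and $|\mu|_v=1$. Choose $\eta>0$ such that $|1-\mu^i|_v\geq2\eta$ for all these pairs and all $1\le i\le2r$. Among any $2r+1$ consecutive integers $j$, each pair has $|1-\mu^j|_v<\eta$ at most once. So by \eqref{product}, one of these $j$ satisfies
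$$b'(Y_{k'_j})\gg q(k')^{j\alpha(Y)}=q^{\alpha^*[k'_j:k]}.$$
This gives the lower bound for all $d$. \qed

\subsubsection{Proof of Corollary \ref{growth}(2)}
The upper bound is Theorem \ref{sharpl}(1). For the lower bound we may assume $\gamma>0$ and, extending $k$, that all monodromy groups are connected. The fields $k_n$ used above can have a large constant degree, so we use many primes instead of one.

Among the closed points of a smooth model of $k$, choose one, $z$, whose Frobenius $\mathrm{Fr}_z$ has the largest number of distinct eigenvalues on $V_\ell(X)$. This condition is independent of $\ell$. By Chebotarev's theorem, the semisimple part of $\mathrm{Fr}_z$ takes distinct values on the distinct weights of the arithmetic monodromy group, which is reductive by hypothesis. Every root is a difference of two weights, so this semisimple part is regular, and therefore $\mathrm{Fr}_z$ is semisimple. Thus $\mathrm{Fr}_z$ is killed by a separable polynomial $Q\in\Q[x]$ independent of $\ell$, with $Q(0)\neq0$.

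Let $S$ be the set of sufficiently large primes modulo which $Q$ splits. It has positive density, and $\mathrm{Fr}_z^{\ell-1}$ acts trivially on $T_\ell(X)/\ell$ for $\ell\in S$. Let $k_y$ be the Galois extension cut out by the groups $W_\ell[\ell]$ for $\ell\in S$, $\ell\le y$, and put
$$L(y):=\sum_{\ell\in S,\ \ell\le y}\rho(W_\ell)\log\ell\ \asymp\ y.$$
By \eqref{Wl}, $\log b'(X_{k_y})\geq\gamma L(y)$.

The image of $G_\ell$ is a closed subvariety of $\End(W_\ell)$ of dimension $\rho(W_\ell)$. Its degree is $\le c(r)$, since connected semisimple subgroups of $\GL_r$ form finitely many geometric conjugacy classes. The reduction of its closure therefore has at most $c(r)\ell^{\rho(W_\ell)}$ points over $\F_\ell$. Hence $\log g(k_y)\le L(y)+o(y)$.

The constant degree of $k_y$ divides $\deg(z)\,E(y)$, where $E(y):=\mathrm{lcm}\{\ell-1:\ell\le y\}$. We recall why $\log E(y)=o(y)$. Fix an integer $B$. Proper prime powers contribute $O(\sqrt y\log y)$, and primes $\le y/B$ contribute $O(y/B)$. If a prime $\lambda>y/B$ divides $E(y)$, then $b\lambda+1$ is prime for some $b\le B$. By Brun's sieve there are $O_B(y/\log^2y)$ such $\lambda$, and they contribute $o(y)$. As $B$ is arbitrary, the claim follows.

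We have shown $\log[k_y:k]\le(1+o(1))L(y)$. Since $L(y+1)/L(y)\to1$, this gives $C'(X,d)\geq d^{\gamma-o(1)}$. \qed

\subsubsection{Proof of Corollary \ref{growth}(3) and (4)}
The upper bound in (3) is Theorem \ref{sharpp} with $t=u=\beta$. Assume that $k$ has transcendence degree $\le1$ and that $\beta>0$. The field in \eqref{lowerp} then has degree $\le p^m\iota(H)$. By minimality of $\beta$, one of two cases occurs.

In the first, $\dim W=\beta\rho_\h(W)$ for some nonzero $W\subseteq V_0$. Take $m=0$ and $H=W[p^n]$. We get fields of degree $\ll d_n:=p^{n\rho_\h(W)}$ with $b_p\gg d_n^\beta$.

In the second, $\Phi(\beta)=\beta$. Take the groups \eqref{Hm} for $t=\beta$, and put $\kappa:=\sum_i(\sigma_i-\sigma_{i+1})\rho_\h(W_i)$. We get fields of degree $\ll d_m:=p^{m(1+\kappa)}$ with $b_p\gg p^{m(\Phi(\beta)+\beta\kappa)}=d_m^\beta$.

In both cases the bounds for the degrees form a geometric progression, so $C_p(X,d)\gg d^\beta$.

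For (4), let $\Delta_0$ be the kernel of the action of $\Delta$ on $\Psi_X(\kb)$. Then
$$[\Delta_0:\Delta_0\cap\Delta']\cdot n_p(k')\cdot p^{m(k')}\le[k':k]_s\,p^{m(k')}\le[k':k].$$
Multiplying \eqref{upperl} by \eqref{upperp}, taken with $t=\beta$, gives the upper bound. The lower bound follows from (2) and (3). \qed

\subsubsection{Proof of Corollary \ref{uniform}}
By Deligne's finiteness theorem \cite[Theorem 1.1]{EK}, there are finitely many irreducible lisse $\overline\Q_{\ell_0}$-sheaves on $\mathcal K$ of rank $\le r_0$ and ramification bounded by $D$, up to twist by a character of $\pi_1(\F_q)$. Fix a closed point of $\mathcal K$, with residue field of cardinality $q_0$. The eigenvalues of its geometric Frobenius on $V_{\ell_0}(X)(-1)$ are algebraic integers of degree $\le r_0$, all of whose conjugates have absolute value $q_0$. They lie in a finite set, so only finitely many twists occur.

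Hence the semisimplification of $V_{\ell_0}(X)$ takes finitely many values. By compatibility and Chebotarev's theorem, it determines the semisimplification of every $V_\ell(X)$. By Fact \ref{mono}(1), it then determines the $\Delta$-representations $V_\ell(X)$. Now apply \eqref{upperl}.

Suppose $r_0<p-1$. For a prime $\ell$ which is a primitive root modulo $p$, the pro-order of $\GL_{r_0}(\Z_\ell)$ is prime to $p$. So $V_\ell(X)$ is tame along every curve, and the argument applies with this $\ell$ in place of $\ell_0$. \qed

\subsection{Further remarks}
\subsubsection{Examples}\label{examples}
If $G_\ell=\mathrm{SO}(V_\ell(X))$ with $r\geq3$, and $X$ satisfies (T), then $\ab=0$ and $W_\ell=V_\ell(X)$. So $C'(X,d)=d^{2/(r-1)+o(1)}$.

Now let $k$ have transcendence degree $1$, let $E/k$ be a non-isotrivial elliptic curve, and let $X=E\times E$. By \cite[Theorem 1.3 and proof of Theorem 2.1]{Sko}, an endomorphism of the group scheme $E_{k'}[n]$ defines a class in $\Br(X_{k'})$, and
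$$\Br(X_{\kb})[n]=\End(E_{\kb}[n])/(\Z/n).$$
Over $k'=k^{1/p^m}$, the connected--\'etale sequence of $E[p^m]$ splits. The projector onto the \'etale part gives a class of order $p^m=[k':k]$ in $\Br(X_{\kb})$. So the linear bound of Theorem \ref{exponent} is attained. Here $\dim V=\beta=\gamma=1$ and $\ab=0$, whence $C(X,d)=d^{1+o(1)}$.

Transporting this class through the isomorphism $k^{1/p^m}\simeq k$, we find a class of geometric order $p^m$ on $E^{(p^m)}\times E^{(p^m)}$, defined over $k$. These surfaces have the same $\ell$-adic representations and the same places of good reduction. So Corollary \ref{uniform} has no analogue at $p$.

The same surface shows that $\varepsilon$ cannot be removed from Theorem \ref{sharpl}(1). Let $n$ be prime to $2p$, with $\omega$ distinct prime factors. The group $\Br(X_{\kb})[n]$ has order $n^3$, and $\Delta$ acts on it through the quotient of $\mathrm{SL}_2(\Z/n)$ by its centre, which has order $\le2^{-\omega}n^3$.

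\subsubsection{What is not proved}
Our results at $p$ require $X$ to be projective, because Facts \ref{finiteness}(2) and \ref{flat} are used in that setting. Theorem \ref{sharpp} is optimal over every $k$ in terms of $[k':k]_s$ and $m(k')$. But in transcendence degree $>1$ the inseparable degree can exceed $p^{m(k')}$, and we have not determined the exact growth of $C_p(X,d)$. We have not removed the semisimplicity assumption from the lower bound in Corollary \ref{growth}(2), although Theorem \ref{sharpl}(2) does not need it. Finally, Corollary \ref{uniform} fixes the locus of good reduction, so it does not give a bound over all $k$-rational fibres of an arbitrary family.

\end{document}
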